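# A short proof of the transition from heavy traffic to heavy tails for the M/G/1 queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olvera-Cravioto, Blanchet and Glynn gave two approximations for the tail of the steady-state waiting time of an M/G/1 queue with regularly varying processing times. Each is accurate uniformly in the traffic intensity as the tail value grows, and uniformly on the positive axis in heavy traffic. We give a short, elementary proof of these results. It uses one truncation and Lundberg's inequality, with an exponent capped at a constant multiple of $(\log x)/x$. No large deviations theorem for sums, central or stable limit theorem, or renewal theory is needed, and all tail indices $\alpha>2$ are treated at once.

## 1. Introduction

Two classical limit theorems describe the steady-state waiting time $W_\infty(\rho)$ of the single-server FIFO queue with traffic intensity $\rho<1$. Suppose that arrivals are Poisson, let $V_1$ be a processing time, and put $\mu=EV_1^2/(2EV_1)$. The heavy-traffic theorem of Kingman (1961) supports the approximation

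$$P(W_\infty(\rho)>x)\approx e^{-(1-\rho)x/\mu}\tag{1.1}$$

for $\rho$ near one. If instead $\rho$ is fixed and $V_1$ is regularly varying, then

$$P(W_\infty(\rho)>x)\sim\frac{\rho}{(1-\rho)EV_1}\int_x^\infty P(V_1>y)\,dy\tag{1.2}$$

as $x\to\infty$ [see, e.g., Embrechts and Veraverbeke (1982)].

Olvera-Cravioto, Blanchet and Glynn (2011), henceforth OBG, found approximations that remain valid when both parameters move. They deduced that, for tail index $\alpha>2$, (1.1) gives way to (1.2) near

$$x^*=\frac{\mu(\alpha-2)}{1-\rho}\log\frac1{1-\rho}.\tag{1.3}$$

Their proof inserts a uniform large deviations theorem for sums, due to Borovkov, into the Pollaczek–Khintchine series. It separates the cases $\alpha>3$, $\alpha<3$ and $\alpha=3$, the last of which is treated in a supplement. Kamphorst and Zwart (2019) take a similar route to a local version.

Other approaches reach more general models. Blanchet and Lam (2013) cover a class of subexponential M/G/1 queues by combining Rozovskii's large deviations results with uniform renewal theory. Denisov and Kugler (2014) cover general random walks by constructing sub- and supermartingales around a three-term approximation. Both works use a truncated Cramér equation, and both produce a convolution term that must then be analyzed. Kugler and Wachtel (2013) prove Fuk–Nagaev inequalities for the maximum of a random walk. For finite variance, these give the analogue of (1.2) beyond a constant multiple of $x^*$.

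Here we prove the OBG theorems directly, in about two pages. The tools are old. Truncating at a multiple of $x$ before taking exponential moments is the method of Fuk and Nagaev (1971). Truncated Lundberg inequalities are familiar in risk theory [Dickson (1994), Cai and Garrido (1999)], and our supermartingale is the analogue for geometric sums of one used by Kugler and Wachtel (2013). Splitting the series near its $(x/\mu)$th term is the idea of OBG. Our contribution is to observe that one explicit exponent and one truncation level give the exact constant in both terms simultaneously, including in the zone where they are comparable. We do not address Weibull tails or non-Poisson arrivals.

## 2. The main results

Assume that $P(V_1>x)\sim L(x)x^{-\alpha}$ as $x\to\infty$, where $\alpha>2$ and $L$ is slowly varying. Let $X_1,X_2,\ldots$ be i.i.d. with density $P(V_1>\cdot)/EV_1$, so that $EX_1=\mu$. Put $\overline F(x)=P(X_1>x)$ and $S_n=X_1+\cdots+X_n$. Karamata's theorem [Bingham, Goldie and Teugels (1987), Proposition 1.5.10] gives

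$$\overline F(x)\sim\frac{L(x)x^{1-\alpha}}{(\alpha-1)EV_1}.\tag{2.1}$$

Throughout we abbreviate

$$p=1-\rho,\qquad t=x/\mu.$$

The Pollaczek–Khintchine formula [Asmussen (2003), page 237] states that

$$P(W_\infty(\rho)>x)=P(S_N>x)=\sum_{n=0}^\infty p\rho^nP(S_n>x),\tag{2.2}$$

where $N$ is independent of the $X_i$ and $P(N=n)=p\rho^n$ for $n\ge0$.

Let $\beta=(2\wedge(\alpha-1))^{-1}$ and $M(x)=\lfloor(x-x^\beta)/\mu\rfloor$, and define

$$S(\rho,x)=\sum_{n=1}^{M(x)}p\rho^n\,n\,\overline F\bigl(x-(n-1)\mu\bigr),\qquad \gamma(x,\rho)=1-\rho^t(1+pt).$$

Empty sums are zero. The two approximations are

$$H(\rho,x)=S(\rho,x)+\rho^t,\qquad J(\rho,x)=\frac\rho p\,\gamma(x,\rho)\overline F(x)+\rho^t.$$

The following statement comprises Theorems 2.1 and 2.2 of OBG.

**Theorem 2.1.** *Let $A=H$ or $A=J$. Then*

$$\lim_{x\to\infty}\ \sup_{0<\rho<1}\left|\frac{P(W_\infty(\rho)>x)}{A(\rho,x)}-1\right|=0
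\qquad\text{and}\qquad
\lim_{\rho\nearrow1}\ \sup_{x\ge0}\left|\frac{P(W_\infty(\rho)>x)}{A(\rho,x)}-1\right|=0.$$

All four limits follow from a dichotomy on the size of $px$.

**Theorem 2.2.** *Let $(\rho,x)$ vary along a sequence in $(0,1)\times[0,\infty)$.*

*(a) If $\rho\to1$ and $px$ is bounded, then $P(W_\infty(\rho)>x)$, $H(\rho,x)$ and $J(\rho,x)$ are each asymptotic to $\rho^t$.*

*(b) If $px\to\infty$, then they are each asymptotic to*

$$D=\rho^t+\frac\rho p\,\overline F(x).$$

Part (a) is essentially the law of large numbers. The idea behind (b) is that the exponential term matters only while it exceeds $x^{-\alpha}$, since below that level the power term dominates. We therefore never need a Lundberg exponent larger than $\alpha(\log x)/x$. Such an exponent inflates a summand of size at most $\eta x$ by a factor of at most $x^{\alpha\eta}$. For small $\eta$, any moment of $X_1$ of order greater than one absorbs this factor.

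Comparing the two terms of $D$ recovers the threshold (1.3), which is Corollary 2.3 of OBG.

**Corollary 2.3.** *Let $y=cx^*$ with $c>0$, and let $\rho\nearrow1$.*

*(a) If $c<1$, or if $c=1$ and $L(x)/(\log x)^{\alpha-1}\to0$ as $x\to\infty$, then $P(W_\infty(\rho)>x)\sim e^{-px/\mu}$ uniformly in $0\le x\le y$.*

*(b) If $c>1$, or if $c=1$ and $L(x)/(\log x)^{\alpha-1}\to\infty$ as $x\to\infty$, then $P(W_\infty(\rho)>x)\sim(\rho/p)\overline F(x)$ uniformly in $x\ge y$.*

The argument also applies to more general geometric sums. The proofs of Theorems 2.1 and 2.2 use only that $0<\beta<1$, that $X_1\ge0$, and that for some $\delta\in(0,1]$,

$$EX_1^{1+\delta}<\infty,\qquad \lim_{h\downarrow0}\limsup_{x\to\infty}\frac{\overline F((1-h)x)}{\overline F(x)}=1,\tag{2.3}$$

$$\overline F(\eta x)=O(\overline F(x))\ \text{ for each }\eta\in(0,1),\qquad x^{-\alpha}=o(\overline F(x)).\tag{2.4}$$

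For the queue, these properties follow from (2.1) with any $\delta<\alpha-2$. In general, iterating the second condition in (2.3) yields (2.4) for some $\alpha>2$. Both theorems therefore hold for every geometric sum $S_N$ whose nonnegative summands satisfy (2.3).

## 3. Proofs

The letter $C$ denotes a positive constant that does not depend on $(\rho,x)$ and may change from line to line. For $x>1$ set

$$\eta=\frac{\beta\delta}{4\alpha},\qquad \varepsilon=\frac1{(\log x)^2},\qquad m=\lceil(1+\varepsilon)t\rceil,\qquad \ell=\min\{t|\log\rho|,\ \alpha\log x\}.$$

Thus $e^{-\ell}=\max\{\rho^t,x^{-\alpha}\}$. By (2.4), as $x\to\infty$,

$$\rho e^{-\ell}\le\rho^t+o\Bigl(\frac\rho p\,\overline F(x)\Bigr).\tag{3.1}$$

Markov's inequality gives $\overline F(x)\le C(1+x)^{-1-\delta}$. Since $\overline F$ is nonincreasing and $x-M(x)\mu\ge x^\beta$, it follows that for $x>0$,

$$\sum_{n=1}^{M(x)}\overline F\bigl(x-(n-1)\mu\bigr)\le\frac1\mu\int_{x^\beta}^\infty\overline F(y)\,dy\le Cx^{-\beta\delta}.\tag{3.2}$$

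Our first lemma accounts for the exponential term.

**Lemma 3.1.** *As $x\to\infty$, uniformly in $0<\rho<1$,*

*(a) $P(S_N>x,\ \max_{i\le N}X_i\le\eta x)\le(1+o(1))\rho e^{-\ell}$;*

*(b) $P(S_m>x)\to1$.*

*Proof.* For real $z$,

$$e^z-1-z\le(|z|\wedge z^2)\,e^{z^+}\le|z|^{1+\delta}e^{z^+}.\tag{3.3}$$

(a) Let $\theta=\ell/((1+\varepsilon)x)$ and $\phi=E[e^{\theta X_1};X_1\le\eta x]$. Then $\theta\le\alpha(\log x)/x$ and $e^{\theta\eta x}\le x^{\delta/4}$. So (3.3) gives, for all $x$ beyond a level that does not depend on $\rho$,

$$\phi\le1+\theta\mu+C\theta\Bigl(\frac{\log x}{x}\Bigr)^{\delta}x^{\delta/4}\le1+(1+\varepsilon)\theta\mu=1+\frac\ell t.$$

Hence $\phi\le1+o(1)$ and $\phi\le e^{\ell/t}\le1/\rho$.

Define

$$\Lambda_n=e^{\theta S_n}\,\mathbf 1\Bigl\{N\ge n,\ \max_{i\le n}X_i\le\eta x\Bigr\},\qquad n\ge1.$$

Since $N$ is memoryless, $E[\Lambda_{n+1}\mid\Lambda_1,\ldots,\Lambda_n]=\rho\phi\Lambda_n\le\Lambda_n$. On the event in (a) we have $N\ge1$ and $\Lambda_N\ge e^{\theta x}$. By the maximal inequality for nonnegative supermartingales, that event has probability at most

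$$e^{-\theta x}E\Lambda_1=\rho\phi e^{-\theta x}.$$

Finally, $\theta x\ge\ell-\varepsilon\ell$ and $\varepsilon\ell\le\alpha/\log x\to0$.

(b) Let $s=(\log x)^3/x$. By Markov's inequality and (3.3),

$$P(S_m\le x)\le e^{sx}\bigl(Ee^{-sX_1}\bigr)^m\le\exp\bigl(sx-ms\mu+Cms^{1+\delta}\bigr)\le\exp\bigl(-\varepsilon sx+o(1)\bigr).$$

This tends to zero because $\varepsilon sx=\log x$. ∎

The second lemma accounts for the power term, both in (2.2) and in $S(\rho,x)$.

**Lemma 3.2.** *Suppose that $px\to\infty$.*

*(a) If $k\ge t/2$, then $\sum_{n<k}p\rho^nn\sim\rho/p$.*

*(b) If $Z_n\ge0$ are random variables with $EZ_n\le n\mu$, then*

$$\sum_{n=1}^\infty p\rho^n\,n\,E\overline F\bigl(\eta x\vee(x-Z_n)\bigr)\sim\frac\rho p\,\overline F(x).$$

*Proof.* Let $N^*$ be independent of $(Z_n)$ with $P(N^*=n)=np^2\rho^{n-1}$ for $n\ge1$. Then $EN^*=(1+\rho)/p=o(x)$. The sum in (a) equals $(\rho/p)P(N^*<k)$, so (a) follows from Markov's inequality.

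The sum in (b) equals $(\rho/p)E\overline F(\eta x\vee(x-Z))$, where $Z=Z_{N^*}$ has mean at most $2\mu/p$. For $0<h<1$, distinguishing whether or not $Z\le hx$ gives

$$\overline F(x)\le E\overline F\bigl(\eta x\vee(x-Z)\bigr)\le\overline F((1-h)x)+\frac{2\mu}{hpx}\,\overline F(\eta x).\tag{3.4}$$

By (2.4), the last term is $o(\overline F(x))$. Divide by $\overline F(x)$, pass to the limit, and let $h\downarrow0$ using (2.3). ∎

*Proof of Theorem 2.2(a).* As $p\to0$ we have $pN\Rightarrow\mathrm{Exp}(1)$, and $S_N/N\to\mu$ in probability by the law of large numbers. Hence $pS_N/\mu\Rightarrow\mathrm{Exp}(1)$, which is Rényi's theorem. The limit law is continuous, so $P(S_N>x)-e^{-pt}\to0$. Since $pt$ is bounded, $\rho^t\sim e^{-pt}$ stays away from zero. Thus $P(S_N>x)\sim\rho^t$.

It remains to show that $H-\rho^t$ and $J-\rho^t$ tend to zero. By (3.2) and $M(x)\le t$,

$$S(\rho,x)\le Cpx^{1-\beta\delta}=Cp^{\beta\delta}(px)^{1-\beta\delta}\to0.$$

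From $1-pt/\rho\le\rho^t\le e^{-pt}$ we obtain $0\le\gamma(x,\rho)\le p^2(t+t^2)/\rho$. Therefore

$$0\le\frac\rho p\,\gamma(x,\rho)\overline F(x)\le Cp(1+x)^{1-\delta}=Cp^\delta(p+px)^{1-\delta}\to0.\qquad∎$$

*Proof of Theorem 2.2(b).* Here $x\to\infty$, but $\rho$ need not converge. Since $0\le1-\gamma(x,\rho)\le e^{-pt}(1+pt)\to0$, we have $J\sim D$ at once.

*Upper bound for $P(S_N>x)$.* By symmetry,

$$P\Bigl(S_n>x,\ \max_{i\le n}X_i>\eta x\Bigr)\le nP(X_n>\eta x,\ S_n>x)=nE\overline F\bigl(\eta x\vee(x-S_{n-1})\bigr).$$

Multiply by $p\rho^n$, sum over $n$, and apply Lemma 3.2(b). Adding the bound of Lemma 3.1(a) and using (3.1), we get

$$P(S_N>x)\le(1+o(1))\Bigl(\rho e^{-\ell}+\frac\rho p\,\overline F(x)\Bigr)\le(1+o(1))D.$$

*Lower bound for $P(S_N>x)$.* For $1\le n<m$, the event that exactly one summand exceeds $x$ shows that

$$P(S_n>x)\ge n\overline F(x)(1-\overline F(x))^{n-1}\ge n\overline F(x)\bigl(1-m\overline F(x)\bigr),$$

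and $m\overline F(x)\to0$. For $n\ge m$ we have $P(S_n>x)\ge P(S_m>x)$. So (2.2) and Lemmas 3.2(a) and 3.1(b) yield

$$P(S_N>x)\ge(1-o(1))\Bigl(\frac\rho p\,\overline F(x)+\rho^m\Bigr).$$

It remains to check that $\rho^m\ge\rho^t-o(D)$. For large $x$ we have $m\le(1+2\varepsilon)t$. If $\rho^t\ge x^{-\alpha}$, then

$$\rho^m\ge\rho^tx^{-2\alpha\varepsilon}=(1-o(1))\rho^t.$$

If $\rho^t<x^{-\alpha}$, then $\rho^t$ is itself negligible:

$$\rho^t=\rho\,(\rho^t)^{1-1/t}\le\rho x^{-\alpha}x^{\alpha/t}=o(D).$$

Hence $P(S_N>x)\sim D$.

*The approximation $H$.* Since $\overline F(x-(n-1)\mu)\ge\overline F(x)$, Lemma 3.2(a) gives $S(\rho,x)\ge(1-o(1))(\rho/p)\overline F(x)$.

In the other direction, the terms of $S(\rho,x)$ with $x-(n-1)\mu\ge\eta x$ add up to at most $(1+o(1))(\rho/p)\overline F(x)$, by Lemma 3.2(b) with $Z_n=(n-1)\mu$. The remaining terms have $1+(1-\eta)t<n\le t$. By (3.2), they add up to at most

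$$R=Cx^{-\beta\delta}\,pt\,\rho^{1+(1-\eta)t}.$$

Now use $pt\le t|\log\rho|\le\rho^{-\eta t}/\eta$, then $\rho^t\le e^{-\ell}$, and then $e^{2\eta\ell}\le x^{\beta\delta/2}$. This gives

$$R\le Cx^{-\beta\delta}\rho\,e^{-(1-2\eta)\ell}\le Cx^{-\beta\delta/2}\rho e^{-\ell},$$

which is $o(D)$ by (3.1). Thus $H\sim D$. ∎

*Proof of Theorem 2.1.* Suppose one of the limits fails. Then $P(W_\infty(\rho)>x)/A(\rho,x)$ stays away from one along a sequence on which $x\to\infty$ or $\rho\to1$. Pass to a subsequence on which $px$ either is bounded or tends to infinity. In the first case necessarily $\rho\to1$. Either case contradicts Theorem 2.2. ∎

*Proof of Corollary 2.3.* Write $D=\rho^t(1+\rho Q(x))$, where $Q(x)=\overline F(x)\rho^{-x/\mu}/p$. Since $p^2y\to0$, we have $\rho^{x/\mu}\sim e^{-px/\mu}$ uniformly in $x\le y$. By (2.1) and $\log y\sim\log(1/p)$,

$$Q(y)\sim C\,p^{(1-c)(\alpha-2)}\frac{L(y)}{(\log y)^{\alpha-1}}.$$

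This tends to zero in case (a) and to infinity in case (b).

Potter's bound [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] gives $\overline F(x_1)\le2(x_2/x_1)^\alpha\overline F(x_2)$ for all large $x_1\le x_2$. If also $px_1\ge\alpha\mu$, then

$$(x_2/x_1)^\alpha\le e^{\alpha(x_2-x_1)/x_1}\le\rho^{-(x_2-x_1)/\mu},$$

so $Q(x_1)\le2Q(x_2)$.

Now argue along subsequences, as in the preceding proof. If $x\le y$ and $px$ is bounded, Theorem 2.2(a) gives the claim. If $px\to\infty$, Theorem 2.2(b) gives it, because $Q(x)\le2Q(y)\to0$ in case (a) and $Q(x)\ge Q(y)/2\to\infty$ in case (b). ∎

## 4. Numerical bounds

Before limits are taken, the proof gives inequalities valid for all $\rho\in(0,1)$ and $x>0$. Let $0<\eta,h<1$. Let $\theta\ge0$ be such that $\phi=E[e^{\theta X_1};X_1\le\eta x]\le1/\rho$. The supermartingale bound and (3.4) give

$$P(W_\infty(\rho)>x)\le\rho\phi e^{-\theta x}+\frac\rho p\Bigl(\overline F((1-h)x)+\frac{2\mu}{hpx}\,\overline F(\eta x)\Bigr).$$

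Likewise, for any integer $m\ge1$ and any $s>0$,

$$P(W_\infty(\rho)>x)\ge\sum_{n=1}^{m-1}p\rho^nn\overline F(x)(1-\overline F(x))^{n-1}+\rho^m\Bigl(1-e^{sx}\bigl(Ee^{-sX_1}\bigr)^m\Bigr).$$

With $\eta,\theta,m,s$ as in Section 3 and $h=(px)^{-1/2}$, both bounds are asymptotically exact as $px\to\infty$. Their evaluation requires only one-dimensional integrals and a finite sum. We have not tested their accuracy at moderate values of $x$.
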